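# Cut elimination for Zermelo–Fraenkel set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite, terminating and confluent rewrite system such that pure intuitionistic logic modulo this system, with no axioms, is a conservative extension of IZF, including the Collection scheme. If ZF has an ω-model, all its proofs strongly normalize. With classical logic we obtain finite cut-free presentations of ZF, ZFC and ZFC + CH. For an infinite variant, strong normalization is equivalent to the Σ₁-soundness of ZF. In contrast, no effective, strongly normalizing, axiom-free presentation can interpret intuitionistic arithmetic with countable choice. These results answer the question of Dowek and Miquel about Collection, Choice and the continuum hypothesis.

## 1. Introduction

In deduction modulo, a theory is given by rewrite rules instead of axioms. Its proofs are those of pure logic, with formulas identified up to rewriting. Crabbé [3] showed that the obvious rules for set theory admit proofs with no normal form. Dowek and Miquel [6] asked whether this failure is intrinsic to set theory, and showed that for Zermelo's theory it is not. They left open the stronger theories "with the collection scheme, the axiom of choice or the continuum hypothesis". Dowek [5] counts the question of which theories can be expressed in deduction modulo among the main open problems of the area.

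The best previous results that I know are these.

- Dowek and Miquel [6] present intuitionistic Zermelo set theory, with strong extensionality and transitive closure, by infinitely many rules. They derive strong normalization from the 1-consistency of a second-order version of that theory.
- Moczydłowski [17] proves weak normalization of a calculus for IZF with Replacement. It has special proof constructors for the axioms and is not strongly normalizing. Replacement does not intuitionistically imply Collection [11].
- Miquel [16] realizes IZF proofs by strongly normalizing terms of a Curry-style type theory with additional subtyping principles. Krivine [15] gives a realizability interpretation of classical ZF. These are interpretations, not conservative axiom-free presentations.
- Dowek [4] and Burel [2] obtain classical cut admissibility for consistent theories using *polarized* rules. Such rules are one-way implications and do not define a congruence.

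Here IZF consists of the equality axioms, Extensionality, Pairing, Union, Power Set, Infinity, Separation, Collection and ∈-Induction. With classical logic it is ZF. Our metatheory is ZFC. We write $\vdash_R$ for intuitionistic provability modulo $R$, with no axioms.

**Theorem A.** There is a finite, terminating and confluent rewrite system $R$, in a finite many-sorted language extending that of set theory, with the following properties.

1. For every sentence $A$ of set theory, $\vdash_R A$ if and only if $\mathrm{IZF}\vdash A$.
2. Such an $A$ is classically provable modulo $R$ if and only if $\mathrm{ZF}\vdash A$.
3. If ZF has an ω-model, every intuitionistic natural deduction proof modulo $R$ strongly normalizes. Moreover, the intuitionistic and classical sequent calculi modulo $R$ have cut elimination.

For every sentence $\sigma$ with $\mathrm{ZF}\vdash\sigma^L$, there is also a finite, terminating and confluent system satisfying (2) for $\mathrm{ZF}+\sigma$, and (3). This covers ZFC, ZFC + CH and ZFC + GCH.

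**Theorem B.** There is a decidable infinite variant $R^\infty$, terminating, confluent and satisfying A(1), whose proofs all strongly normalize if and only if ZF is Σ₁-sound.

**Theorem C.** Let $R'$ be a recursively enumerable confluent rewrite system whose proofs all strongly normalize. Then $\vdash_{R'}$ does not interpret Heyting arithmetic with countable choice, even for choices between two alternatives. In particular, it does not interpret IZF with countable choice.

IZF with countable choice has the disjunction and numerical existence properties [19]. So Theorem A is not an instance of a coding that works for every constructively well-behaved theory.

**The idea.** To prove Collection, one replaces a witness $y$ of $\varphi(y)$ by a witness $z$ taken from a fixed set. In realizability this works because truth values form a set, so one can keep one representative for each value. A normal proof of $\varphi(y)\Rightarrow\varphi(z)$ needs more: the two formulas should match at every stage of their unfolding.

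Thus we want truth values that remember their entire unfolding and still form a set. Cantor's theorem forbids this. We avoid the obstruction by remembering the unfolding only to a *nonstandard depth*. The information lost is then invisible after any finite number of steps. Nonstandard ordinals give normalization, and nonstandard integers give conservativity.

## 2. Preliminaries

We use many-sorted logic with nonempty sorts and no built-in equality. A rule rewrites a term to a term, or an atomic formula to a formula. The generated congruence is written $\equiv$. Proof reduction removes an introduction immediately followed by its elimination.

For a confluent system, congruent non-atomic formulas have the same main connective and congruent components, and proof reduction preserves typing [7]. Following major premises upwards gives the usual description of normal proofs.

**(NF)** A normal proof either ends with an introduction, or is a possibly empty chain of eliminations whose innermost major premise is a hypothesis of the end sequent.

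A *reducibility candidate* is a set of strongly normalizing proof terms that is closed under reduction and contains every non-introduction all of whose one-step reducts it contains. Candidates form a complete lattice $\mathcal C$ under inclusion. Its top element is the set $SN$ of strongly normalizing terms.

Each connective acts on candidates. We have $\tilde\bot=SN$. A term $\pi\in SN$ belongs to

- $X\mathbin{\tilde\Rightarrow}Y$ if $\pi\to^*\lambda\alpha.\pi'$ implies $\pi'[\alpha:=\nu]\in Y$ for all $\nu\in X$;
- $\tilde\forall\mathcal X$ if $\pi\to^*\lambda x.\pi'$ implies $\pi'[x:=t]\in\bigcap\mathcal X$ for all terms $t$ of the sort of $x$;
- $\tilde\exists\mathcal X$ if $\pi\to^*(t,\pi')$ implies $\pi'\in\bigcup\mathcal X$.

The operations $\tilde\wedge$ and $\tilde\vee$ are defined in the same way from pairs and injections. All these operations have the expected monotonicity.

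A *pre-model* interprets sorts by nonempty sets, function symbols by functions, and predicates by $\mathcal C$-valued functions, so that both sides of every rule always have the same value.

**Theorem (Dowek–Werner [7]; see also [4]).** If a confluent system has a pre-model, all its proofs strongly normalize. The same definitions apply to the larger *ultra-reduction* relation, which can also reduce an elimination of $\vee$ or $\exists$ to a minor premise. For that relation:

- a pre-model gives cut elimination for the intuitionistic sequent calculus;
- a pre-model of the *light double negation* of the system gives cut elimination for the classical sequent calculus.

The light double negation inserts $\neg\neg$ before every proper subformula of each right-hand side.

We also need one connective that expresses all the others. Put
$$C(a,b,c,d,e):=(a\Rightarrow(b\wedge c)\vee d)\wedge\neg e .$$

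**Lemma 1.** In a one-sorted language with a closed atom, every formula is intuitionistically equivalent to one built from atoms by the single operation $\forall y\exists z\,C(\varphi_1,\dots,\varphi_5)$.

*Proof.* Vacuous quantifiers give $C$ itself. Then $\neg a$ is $C(a,a,a,a,a)$, $\bot$ is $C(\neg a,a,a,a,a)$, and $\top$ is $\neg\bot$. Implication, conjunction and disjunction are respectively
$$C(a,b,b,b,\bot),\qquad C(\top,a,b,\bot,\bot),\qquad C(\top,a,a,b,\bot).$$
For a quantifier, use $C(\top,\varphi,\varphi,\varphi,\bot)$ and leave the other quantifier vacuous. ∎

## 3. The rewrite system

### 3.1 Basic formulas

The sort of sets is $\iota$. The signature $\Sigma_0$ has seven function symbols on $\iota$. One is a unary symbol $r$, intended as a *retraction* of the universe onto some set $A$. This means that $r(x)\in A$ for all $x$, and $r(x)=x$ for $x\in A$. The others have these intended meanings:
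$$1=\{0\},\qquad h\cdot x=\bigcup\{y:(x,y)\in h\},\qquad \chi(x,a)=\{0\mid x\in\operatorname{dom}a\},$$
$$p\odot x=\{z\in x:0\in p\},\qquad x{\restriction}a=x\cap\bigcup\operatorname{dom}a,$$
$$\operatorname{sub}(a,g)=\{(x,r(g\cdot x)):x\in\operatorname{dom}a\cup\{a\}\}.$$
Here $\{0\mid\theta\}$ means $\{z\in1:\theta\}$. The symbol $\cdot$ associates to the left and $\odot$ to the right.

A *basic formula* is a first-order formula over $\Sigma_0$ and one unary predicate $P$. Define
$$x\doteq y:=\forall h\,(P(h\cdot x)\Leftrightarrow P(h\cdot y)),\qquad x\prec a:=\chi(x,a)\doteq1 .$$
Consider the following sentences. Free variables are always implicitly quantified universally at the outside.

- **(H1)** $x\prec a\Rightarrow x{\restriction}a\doteq x$.
- **(H2)** $a\prec\operatorname{sub}(a,g)$; $\;x\prec a\Rightarrow x\prec\operatorname{sub}(a,g)$; $\;x\prec\operatorname{sub}(a,g)\Rightarrow\operatorname{sub}(a,g)\cdot x\doteq r(g\cdot x)$.
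- **(H3)** $\exists u\,\forall x,y,g\,[a\prec u\wedge b\prec u\wedge(x\prec y\wedge y\prec u\Rightarrow x\prec u)\wedge(x\prec u\Rightarrow\operatorname{sub}(x,g)\prec u)]$.

Each clause has the form $p_1\doteq1\wedge\dots\wedge p_n\doteq1\Rightarrow t\doteq t'$, where $n\ge0$ and the $p_i$ are $\chi$-terms. The *equational forms* of (H1)–(H3) are obtained by replacing each such clause by
$$p_1\odot\dots\odot p_n\odot t=p_1\odot\dots\odot p_n\odot t'.$$

### 3.2 An auxiliary specification

Add a sort $o$ of truth values, and sorts $\mathit{List}$, $\mathit{Tm}$ and $\mathit{Fm}$ for environments, term codes and formula codes. Add the following symbols.

- For lists: $\mathrm{nil}:\mathit{List}$ and ${::}:\iota\times\mathit{List}\to\mathit{List}$.
- For term codes: $v:\mathit{Tm}$, ${\uparrow}:\mathit{Tm}\to\mathit{Tm}$, and $\dot f:\mathit{Tm}^n\to\mathit{Tm}$ for each $n$-ary $f\in\Sigma_0$.
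- For formula codes: $\dot P:\mathit{Tm}\to\mathit{Fm}$ and $\dot U:\mathit{Fm}^5\to\mathit{Fm}$.
- For evaluation: $\mathrm{ev}:\mathit{Tm}\times\mathit{List}\to\iota$ and $\langle-\mid-\rangle:\mathit{Fm}\times\mathit{List}\to o$.
- For truth values: $\mathrm{at}:\iota\to o$ and $c_1,\dots,c_5:o\times\iota\times\iota\to o$.

Let $\Theta$ be the following finite set of sentences of ordinary logic with equality.

**(E1)** The evaluation equations
$$\mathrm{ev}(v,x::e)=x,\qquad \mathrm{ev}({\uparrow}t,x::e)=\mathrm{ev}(t,e),$$
$$\mathrm{ev}(\dot f(\bar t),e)=f(\mathrm{ev}(t_1,e),\dots,\mathrm{ev}(t_n,e)),\qquad\langle\dot Pt\mid e\rangle=\mathrm{at}(\mathrm{ev}(t,e)).$$

**(E2)** The sentences $\forall y\exists y'\forall z'\exists z\,E$ and $\forall y'\exists y\forall z\exists z'\,E$, where $E$ is
$$\bigwedge_{i\le5}\;c_i(\langle\dot U(\varphi_1,\dots,\varphi_5)\mid e\rangle,y',z')=\langle\varphi_i\mid z::y::e\rangle .$$

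**(E3)** The equations $1\odot x=x$ and $\mathrm{at}(r(x))=\mathrm{at}(x)$, and the equational forms of (H1)–(H3).

**(E4)** $\exists h\,[\mathrm{at}(h\cdot x)=\langle\varphi\mid x::e\rangle\wedge\mathrm{at}(h\cdot y)=\langle\varphi\mid y::e\rangle]$.

**(E5)** $\exists g\,\forall x,y\;\;\mathrm{at}(g\cdot(x{\restriction}a)\cdot(y{\restriction}a))=\langle\varphi\mid y{\restriction}a::x{\restriction}a::e\rangle$.

**(E6)** $\exists u\,\forall x,y\,\exists z\,[\chi(z,u)=1\wedge\langle\varphi\mid z::x{\restriction}a::e\rangle=\langle\varphi\mid y::x{\restriction}a::e\rangle]$.

Here $\varphi$ and the $\varphi_i$ are variables of sort $\mathit{Fm}$, so these are single sentences, not schemes. Each is a quantifier prefix followed by a conjunction of equations. Skolemizing therefore gives a finite set $\mathcal E$ of equations in a finite signature $\Sigma$.

### 3.3 The rules

We do not orient $\mathcal E$. Instead we add terms that record equational derivations, and rules that replay them.

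Add a sort $W$, a constant $\mathrm{id}:W$, and a binary operation "$;$" on $W$. For each sort $s$ of $\Sigma$, add $*:s\times W\to s$ and $\mathrm{if}:s^3\to s$. Let $\mathcal E^+$ consist of $\mathcal E$, the equations
$$f(x_1,\dots,x_n)=f(x_1,\dots,x_j*w,\dots,x_n)\qquad(f\in\Sigma,\ 1\le j\le n),$$
and all their converses. For each equation $l=l'$ in $\mathcal E^+$, with variables $\bar x$, add a symbol $k_{l=l'}$ such that $k_{l=l'}(\bar x)$ has sort $W$. The term rules are as follows, with $q$ fresh in (3):
$$\begin{aligned}
&(1)&q*\mathrm{id}&\to q, &\qquad&(2)&q*(w;w')&\to(q*w)*w',\\
&(3)&q*k_{l=l'}(\bar x)&\to\mathrm{if}(q,l,l'), &&(4)&\mathrm{if}(q,q,q')&\to q'.
\end{aligned}$$

Finally add sorts $K$ and $Q$, a constant $\mathrm{go}:K$, and a symbol $\mathrm{cl}:o\to Q$. The predicates are $T$ on $o$, $M$ on $Q\times K$, and the set-theoretic predicates $=$ and $\in$ on $\iota$. From now on $P(t)$ abbreviates $T(\mathrm{at}(t))$. Put
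$$U(p):=\forall y\exists z\;C\big(T(c_1(p,y,z)),\dots,T(c_5(p,y,z))\big).$$
There are four rules for formulas:
$$\begin{aligned}
&(5)&T(p)&\to\forall w\,\forall\kappa\,\big[\forall X\,(M(X,\mathrm{go})\Rightarrow M(X,\kappa))\Rightarrow M(\mathrm{cl}(p*w),\kappa)\big],\\
&(6)&M(\mathrm{cl}(p),\mathrm{go})&\to U(p),\\
&(7)&x=y&\to x\sim y,\\
&(8)&x\in a&\to\exists y\,(y\lhd a\wedge x\sim y).
\end{aligned}$$
The basic formulas $\sim$ and $\lhd$ are defined in Section 4. The system $R$ consists of (1)–(8). The detour through $M$ serves only to make rewriting terminate.

**Lemma 2.** $R$ is terminating and confluent.

*Proof.* Erase sorts. Rules (1)–(4) decrease in the lexicographic path order in which $*$ is above all other symbols and compares its second argument first.

Give an $M$-atom weight 0 if one of its arguments is a variable. Give $T$-atoms weight 1, atoms $M(\mathrm{cl}(p),\mathrm{go})$ weight 2, and the remaining atoms weight 3. Term rewriting preserves weights. Each of (5)–(8) replaces an atom by a formula whose atoms have smaller weight. So $R$ terminates, by the multiset order.

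There are no critical pairs. The critical pair lemma and Newman's lemma give confluence. ∎

**Lemma 3.**

1. $\vdash_R T(p)\Leftrightarrow U(p)$.
2. If $t=t'$ is an equation of sort $o$ that follows from $\mathcal E$, then $\vdash_R T(t)\Leftrightarrow T(t')$.
3. Every sentence of $\Theta$ is provable modulo $R$ when equations of sort $o$ are read as $T(t)\Leftrightarrow T(t')$ and equations of sort $\iota$ as $t\doteq t'$.
4. For each basic formula $\psi(x_1,\dots,x_n)$ there is a closed code $\ulcorner\psi\urcorner$ such that $\vdash_R T(\langle\ulcorner\psi\urcorner\mid x_1::\dots::x_n::\mathrm{nil}\rangle)\Leftrightarrow\psi$.

*Proof.* Rules (5) and (6) give
$$\vdash_R T(p)\Leftrightarrow\forall w\,U(p*w).$$
For the forward direction take $\kappa=\mathrm{go}$. For the converse take $X=\mathrm{cl}(p*w)$.

Write $t\leadsto t'$ if $t*w\equiv t'$ for some term $w$. In that case $t'*w'\equiv t*(w;w')$, so $\vdash_R T(t)\Rightarrow T(t')$.

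The relation $\leadsto$ is reflexive and transitive by (1) and (2). It contains all instances of $\mathcal E^+$ by (3) and (4). It is compatible with each $f\in\Sigma$, because $t_j*w\equiv t_j'$ gives
$$f(\dots,t_j,\dots)\leadsto f(\dots,t_j*w,\dots)\equiv f(\dots,t_j',\dots).$$
Hence it contains every equational consequence of $\mathcal E$. This proves (2).

It also relates $c_i(p,y,z)$ and $c_i(p*w,y,z)$ in both directions. So $\vdash_R U(p)\Leftrightarrow U(p*w)$, which proves (1).

For (3), use the Skolem terms as witnesses and apply (2). For an equation $t=t'$ of sort $\iota$, apply (2) to $\mathrm{at}(h\cdot t)=\mathrm{at}(h\cdot t')$.

For (4), use Lemma 1 and induction. Atoms are handled by (E1) and (2), coding $x_i$ by ${\uparrow}^{i-1}v$. The induction step follows from (1) and the two sentences (E2), one for each implication. ∎

## 4. The system proves IZF

We reason modulo $R$, and $\varphi$ ranges over basic formulas with parameters. The passage from non-extensional to extensional sets follows Friedman [8].

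**Equality and comprehension.** By Lemma 3 and (E4),
$$x\doteq y\Rightarrow(\varphi(x)\Leftrightarrow\varphi(y)).$$
Thus $\doteq$ is an equality for basic formulas. Using $1\odot x\doteq x$, we recover (H1)–(H3) from their equational forms. Now (H1), (E5) and (E6) give
$$\exists g\,\forall x,y\prec a\;(P(g\cdot x\cdot y)\Leftrightarrow\varphi(x,y)),\tag{Comp}$$
$$\exists u\,\forall x\prec a\;(\exists y\,\varphi(x,y)\Rightarrow\exists y\prec u\;\varphi(x,y)).\tag{Coll}$$
The unary form of (Comp) follows from (E5) by fixing the first argument.

Call $u$ a *universe* if it satisfies the last two clauses of (H3) for all $x,y,g$. Say that $u$ *contains* $a$ if $a\prec u$. Any two objects are contained in a common universe.

**Well-founded objects.** Put $x\mathrel\varepsilon a:=x\prec a\wedge P(a\cdot x)$. Let $\mathrm{WF}(a)$ say that, for every universe $u$ containing $a$ and every $g$,
$$\forall x\prec u\,\big[(\forall y\mathrel\varepsilon x\;P(g\cdot y))\Rightarrow P(g\cdot x)\big]\;\Rightarrow\;P(g\cdot a).$$
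Transitivity of universes gives
$$(\forall y\mathrel\varepsilon a\;\mathrm{WF}(y))\Rightarrow\mathrm{WF}(a).\tag{WF}$$

Call $\varphi$ *progressive* for a relation if it holds of each object whose predecessors all satisfy it. An $\varepsilon$-progressive $\varphi$ holds of every WF object $a$: represent $\varphi$ by (Comp) on a universe containing $a$.

Define $x\lhd a:=x\mathrel\varepsilon a\wedge\mathrm{WF}(x)$. A $\lhd$-progressive formula is $\varepsilon$-progressive, so it holds of all WF objects. One more use of progressiveness shows that it holds of all objects. Thus $\lhd$-induction is valid without restriction.

**Lemma 4.** For every $a$ and $\varphi$ there is $g$ such that $b=\operatorname{sub}(a,g)$ is WF and
$$x\lhd b\Leftrightarrow(x\prec a\vee x\doteq a)\wedge\mathrm{WF}(x)\wedge\varphi(x).$$
Every universe containing $a$ contains $b$.

*Proof.* The last claim holds by definition. Let $\psi(x)$ be the right-hand side, and let $g$ represent $\psi$ on a universe $u$ containing $a$. If $x\prec b$, then $x\prec u$, and (H2) and (E3) give
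$$P(b\cdot x)\Leftrightarrow P(r(g\cdot x))\Leftrightarrow P(g\cdot x)\Leftrightarrow\psi(x).$$
Also $\psi(x)$ implies $x\prec b$, by (H2). Hence $x\mathrel\varepsilon b\Leftrightarrow\psi(x)$. Since $\psi$ implies WF, the lemma follows from (WF). ∎

**Bisimilarity.** For a binary relation $Z$, put
$$Z^\sharp(x,y):=(\forall x'\lhd x\,\exists y'\lhd y\;Z(x',y'))\wedge(\forall y'\lhd y\,\exists x'\lhd x\;Z(x',y')).$$
Let $Z_{u,g}(x,y)$ be $x\prec u\wedge y\prec u\wedge P(g\cdot x\cdot y)$, and define
$$x\sim y:=\exists u,g\,\big(Z_{u,g}(x,y)\wedge Z_{u,g}\subseteq Z_{u,g}^\sharp\big).$$
Monotonicity of $\sharp$ gives ${\sim}\subseteq{\sim^\sharp}$.

Every basic relation $Z$ with $Z\subseteq Z^\sharp$ is included in $\sim$. Indeed, given $Z(a,b)$, restrict $Z$ to a universe containing $a$ and $b$, and apply (Comp). Apply this to $\sim^\sharp$, to $\doteq$, to the converse of $\sim$, and to ${\sim}\circ{\sim}$. We find that $\sim$ is an equivalence relation and that ${\sim}={\sim^\sharp}$.

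By (7) and (8), the equality axioms and Extensionality follow. Every formula of set theory is congruent to a $\sim$-invariant basic formula. So ∈-Induction follows from $\lhd$-induction.

**The existence axioms.** Say that $a$ *bounds* a $\sim$-invariant basic class if every member of the class is $\sim$ to a WF object $y\prec a$. By Lemma 4, a bounded class is the $\in$-extension of an object. In particular, there is a set $[a]$ whose elements are exactly the objects that are $\sim$ to a WF object $y\prec a$.

- *Separation.* The object $a$ bounds each of its subclasses.
- *Union.* Any universe containing $a$ bounds $\bigcup a$.
- *Power Set.* Let $c\subseteq a$. Lemma 4 gives a WF object $\operatorname{sub}(a,g)$ whose $\lhd$-predecessors are the $x\lhd a$ with $x\in c$. This object is $\sim c$. So any universe containing $a$ bounds the class of subsets of $a$.
- *Pairing.* Taking $c=a$ above shows that every universe containing $a$ contains a WF object $\sim a$. So a universe containing $a$ and $b$ bounds $\{a,b\}$.
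- *Infinity.* Let $u$ be an inhabited universe. By Lemma 4 it contains a WF object with no $\lhd$-predecessors. For each WF object $y\prec u$, it also contains a WF object $b$ with $x\lhd b\Leftrightarrow x\lhd y\vee x\doteq y$. So $[u]$ is inductive.
- *Collection.* Suppose $\forall x\in a\,\exists y\,\varphi(x,y)$, where $\varphi$ is a formula of set theory. Every object is $\sim$ to a WF object, so the witnesses can be taken WF. Apply (Coll) to $\mathrm{WF}(y)\wedge\varphi(x,y)$ to obtain $u$. Then $[u]$ is a collecting set.

Thus $\mathrm{IZF}\vdash A$ implies $\vdash_R A$.

## 5. Towers of truth values

One model construction will serve for both normalization and conservativity.

Let $\mathrm{Pt}(X)=\{(s,S):s\in S\subseteq X\}$ be the set of pointed subsets of $X$. We treat a pointed set as its underlying set when writing membership. Put
$$F(X)=\mathrm{Pt}(\mathrm{Pt}(X^5)).$$
Direct image makes $F$ a functor. An element of $F(X)$ is the data for one application of $\forall y\exists z\,C$ to values in $X$.

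Consider theories $\mathbb T\supseteq\mathrm{IZF}$ whose language has additional constants and the function symbol $r$, which may occur in the schemes. A *tower* in $\mathbb T$ consists of constants
$$A_k,\quad B,\quad\mu_k:A_k\to A_{k+1},\quad\delta_k:A_k\to F(A_{k+1}),\quad\tau_k:A_k\to B,$$
$$\rho:F(A_0)\to A_0,\qquad\beta:F(B)\to B,$$
for $k\in\mathbb N$. We require $\mathbb T$ to prove these typings, that $r$ is a retraction onto $A_0$, and the equations
$$\delta_{k+1}\mu_k=F(\mu_{k+1})\,\delta_k,\tag{T1}$$
$$\delta_0\rho=F(\mu_0),\tag{T2}$$
$$\tau_k=\tau_{k+1}\mu_k=\beta\,F(\tau_{k+1})\,\delta_k.\tag{T3}$$
The index $k$ is external: the sequence need not exist inside $\mathbb T$.

### 5.1 Towers from descending sequences

We use a variant of the terminal sequence of a functor [1]. Given $\beta:F(B)\to B$, define $F$-algebras $b_\alpha:F(X_\alpha)\to X_\alpha$ by
$$(X_0,b_0)=(B,\beta),\qquad(X_{\alpha+1},b_{\alpha+1})=(F(X_\alpha),F(b_\alpha)).$$
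Each $b_\alpha:X_{\alpha+1}\to X_\alpha$ is an algebra homomorphism. At limit ordinals take the inverse limit of the algebras.

Write $m_{\alpha,\gamma}:X_\alpha\to X_\gamma$ for the connecting homomorphisms. For $\alpha>\gamma$,
$$m_{\alpha+1,\gamma+1}=m_{\alpha,\gamma+1}b_\alpha=b_{\gamma+1}F(m_{\alpha,\gamma+1})=F(m_{\alpha,\gamma}).$$
Consequently, for ordinals $\alpha_0>\alpha_1>\cdots$, the following data satisfy (T1)–(T3):
$$A_k=X_{\alpha_k},\quad\mu_k=m_{\alpha_k,\alpha_{k+1}},\quad\delta_k=m_{\alpha_k,\alpha_{k+1}+1},\quad\tau_k=m_{\alpha_k,0},\quad\rho=b_{\alpha_0}.\tag{$\dagger$}$$
Indeed, the sides of each equation are connecting maps with the same source and target. A finite descending sequence gives a finite part of a tower. For a fixed finite sequence of integers, the construction works in IZF.

### 5.2 Algebras from towers

Call $\mathbb T$ *witnessed* if, whenever it proves a sentence $\exists x\,\psi(x)$, it proves $\psi(d)$ for some constant $d$. Let $D$ be the set of constants modulo provable equality. Every definable operation acts on $D$. For $X\in D$, put
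$$\Gamma X=\{d\in D:\mathbb T\vdash d\in X\}.$$
Witnessing immediately gives two facts.

- **(W1)** A provable sentence consisting of a quantifier prefix and a conjunction of equations between definable operations is true in $D$.
- **(W2)** $\Gamma(f[X])=f[\Gamma X]$. Likewise, if $X$ is provably the range of a definable operation $f$ on the universe, then $\Gamma X=f[D]$.

For $S\in\Gamma F(X)$, put $\|S\|=\{\Gamma S':S'\in\Gamma S\}$. This is a nonempty family of nonempty subsets of $(\Gamma X)^5$. By (W2), $\|F(f)(S)\|$ is the image of $\|S\|$ under $f$.

**Proposition 5.** Let $\mathbb T$ be witnessed and have a tower. There is an algebra $\mathfrak M$ validating rules (1)–(4), in which $\iota$ is $D$ and $\Sigma_0$ has its intended meaning. There is also a map $\tau:o^{\mathfrak M}\to\Gamma B$ with $\tau(\mathrm{at}(x))=\tau_0(r(x))$, such that for every $p\in o^{\mathfrak M}$ some $S_p\in\Gamma F(B)$ satisfies
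$$\tau(p)=\beta(S_p),\qquad\|S_p\|=\big\{\{(\tau(c_i(p,y,z)))_{i\le5}:z\in D\}:y\in D\big\}.\tag{$\ddagger$}$$

*Proof.* **Truth values.** Interpret $o$ as the direct limit of
$$\Gamma A_0\xrightarrow{\mu_0}\Gamma A_1\xrightarrow{\mu_1}\cdots,$$
and write $\overline a$ for the class of $a$. Put $\mathrm{at}(x)=\overline{r(x)}$.

For $p=\overline a$ with $a\in\Gamma A_k$, let $\mathrm{ch}(p)$ be the image of $\|\delta_k(a)\|$ in the direct limit. By (T1) and (W2), it does not depend on the representative. This family and each of its members are indexed by nonempty subsets of $D$. We can therefore choose the functions $c_i$ so that
$$\mathrm{ch}(p)=\big\{\{(c_i(p,y,z))_{i\le5}:z\in D\}:y\in D\big\}.$$
Put $\tau(p)=\tau_k(a)$ and $S_p=F(\tau_{k+1})(\delta_k(a))$ for a representative $a$. By (T3), $\tau$ is well defined and $(\ddagger)$ holds.

**Codes.** Interpret lists by finite lists over $D$, and codes by the finite terms built from their constructors. For a term code $t$ and a list of variables $\vec x$, the first three equations of (E1) determine a $\Sigma_0$-term $t(\vec x)$. Use the default value $1$ when $v$ or ${\uparrow}t$ meets the empty list. This interprets $\mathrm{ev}$.

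By external recursion on formula codes, define in $\mathbb T$ operations $|\varphi|(\vec x)$ with values in $A_0$:
$$|\dot Pt|(\vec x)=r(t(\vec x)),\qquad|\dot U(\varphi_1,\dots,\varphi_5)|(\vec x)=\rho(\{S_y:y\in V\}),$$
where $V$ is the universe and
$$S_y=\{(|\varphi_i|(z,y,\vec x))_{i\le5}:z\in V\}.$$
The base points are given by $z=0$ and $y=0$. These collections are sets by Separation in $A_0^5$ and $\mathrm{Pt}(A_0^5)$. Put $\langle\varphi\mid e\rangle=\overline{|\varphi|(e)}$.

**Verification of $\Theta$.** The equations (E1) hold by definition. For $p=\langle\dot U(\varphi_1,\dots,\varphi_5)\mid e\rangle$, (T2) and (W2) give
$$\mathrm{ch}(p)=\big\{\{(\langle\varphi_i\mid z::y::e\rangle)_{i\le5}:z\in D\}:y\in D\big\}.$$
Comparing the two descriptions of $\mathrm{ch}(p)$ gives both sentences (E2).

For (E3)–(E6), fix a code $\varphi$ and a list $e$. By (W1), it suffices to prove each statement in $\mathbb T$, with $r$ in place of $\mathrm{at}$ and $|\varphi|$ in place of $\langle\varphi\mid-\rangle$.

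*(E3).* The first two equations are immediate. Read $\doteq$ as equality, so that $x\prec a$ means $x\in\operatorname{dom}a$. Each clause then implies its equational form, by Extensionality. The sentences (H1) and (H2) hold by definition. For (H3), put $Y_0=\{a,b\}$ and
$$Y_{n+1}=Y_n\cup\bigcup_{y\in Y_n}\big(\operatorname{dom}y\cup\mathcal P((\operatorname{dom}y\cup\{y\})\times A_0)\big).$$
Take $u=(\bigcup_nY_n)\times1$.

*(E4).* Take for $h$ the function $z\mapsto|\varphi|(z,e)$ on $\{x,y\}$.

*(E5).* Every $x{\restriction}a$ belongs to $X=\mathcal P(\bigcup\operatorname{dom}a)$. Take $g:X\to A_0^X$ with $g(x)(y)=|\varphi|(y,x,e)$. It exists by Separation.

*(E6).* With the same $X$, apply Collection to the set
$$\{(x,p)\in X\times A_0:\exists y\;|\varphi|(y,x,e)=p\}.$$
If $Y$ collects witnesses, take $u=Y\times1$.

**The term rules.** Choose Skolem functions to obtain a model of $\mathcal E$. Let $W$ be a singleton and let $q*w=q$. Then $\mathcal E^+$ holds. Let $\mathrm{if}(q,q',q'')$ be $q''$ when $q=q'$, and $q$ otherwise. Rules (1), (2) and (4) are immediate. Rule (3) holds because $l$ and $l'$ have the same value. ∎

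## 6. Normalization

We use a standard consequence of the Gandy basis theorem. That theorem says that every nonempty $\Sigma^1_1$ set of reals has a member $x$ with $\omega_1^x=\omega_1^{CK}$ [20].

**Lemma 6.** Consider a recursive subtheory of ZFC that contains Zermelo's axioms and proves that every well-ordering is isomorphic to an ordinal. If it has an ω-model, it has one whose ordinals are ill-founded.

*Proof.* The codes of its countable ω-models form a nonempty $\Sigma^1_1$ set. Take a code $x$ with $\omega_1^x=\omega_1^{CK}$. The ordinals of this model form an $x$-recursive linear order with initial segments of every recursive ordinal type. This cannot be a well-ordering. ∎

*Proof of Theorem A(3).* The constructible universe of an ω-model of ZF is an ω-model of ZFC. By Lemma 6, there is an ω-model $N$ of ZFC with an externally descending sequence of ordinals $\alpha_0>\alpha_1>\cdots$.

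Code proof terms by integers, and let $B$ be the set of candidates computed in $N$. Proof reduction is finitely branching, so strong normalization of a term is a Σ₁ property. Being a candidate is therefore arithmetical. Since $N$ is an ω-model, the members of $B$ are genuine candidates. For the same reason, the operations computed in $N$ are the genuine operations. For $\tilde\forall$ and $\tilde\exists$, they are applied to the set of members that their argument has in $N$.

Working in $N$, define
$$\tilde U(S)=\tilde\forall\big\{\tilde\exists\{\tilde C(\vec Y):\vec Y\in S'\}:S'\in S\big\},$$
$$I=\tilde\forall\{X\mathbin{\tilde\Rightarrow}X:X\in B\},\qquad J(Y)=\tilde\forall\{\tilde\forall\{I\mathbin{\tilde\Rightarrow}Y\}\},\qquad\beta=J\circ\tilde U .$$
Form the sequence $(X_\alpha,b_\alpha)$ in $N$.

We check in $N$ that every $X_\alpha$ is nonempty. Define $\ell:2\to F(2)$ by
$$\ell(i)=\{\{(1-i,i,i,i,1-i)\}\}.$$
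The operation $G(Y,Z)=\beta(\{\{(Y,Z,Z,Z,Y)\}\})$ is antitone in $Y$ and monotone in $Z$. Tarski's fixed point theorem on $B\times B^{\mathrm{op}}$ gives $Y_0,Y_1$ with $Y_i=G(Y_{1-i},Y_i)$. Thus $h_0(i)=Y_i$ satisfies the case $\alpha=0$ of
$$h_\alpha=b_\alpha\,F(h_\alpha)\,\ell .$$
Given such an $h_\alpha:2\to X_\alpha$, put $h_{\alpha+1}=F(h_\alpha)\ell$. Then $b_\alpha h_{\alpha+1}=h_\alpha$, and so $h_{\alpha+1}$ satisfies the same equation. At limits these compatible maps induce a map into the inverse limit, and the equation holds componentwise. Hence every $X_\alpha$ is nonempty.

Let $r$ fix $X_{\alpha_0}$ pointwise and send everything else to one chosen element of it. This operation is definable in $N$. The elementary diagram of $(N,r)$ is witnessed, and $(\dagger)$ gives a tower in it. Apply Proposition 5.

Extend $\mathfrak M$ as follows. Let $K$ be a singleton and let $Q=\Gamma B$. Put
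$$T(p)=\tau(p),\qquad M(X,\kappa)=X,\qquad\mathrm{cl}(p)=\tilde U(S_p).$$
By $(\ddagger)$, the formula $U(p)$ has value $\tilde U(S_p)$. So rule (6) holds. The right-hand side of (5) has value
$$J(\mathrm{cl}(p))=\beta(S_p)=\tau(p),$$
so rule (5) holds. Interpret $=$ and $\in$ by the right-hand sides of (7) and (8). This is a pre-model of $R$.

The argument applies unchanged to ultra-reduction. Light double negation only inserts double negations into $\tilde U$, $I$ and $J$. This preserves their absoluteness and the monotonicity properties of $G$. The Dowek–Werner theorem now gives all of A(3). ∎

## 7. Conservativity

This section needs no assumption about ω-models.

### 7.1 Adding a tower to IZF

Work in IZF with $B=\Omega=\mathcal P(1)$ and
$$\beta(S)=\{0\mid\forall S'\in S\;\exists\vec Y\in S'\;C(0\in Y_1,\dots,0\in Y_5)\}.$$
The map $\beta$ has the section $Y\mapsto\{\{(1,Y,Y,Y,0)\}\}$. Hence, for each integer $n$, the map $m_{n,0}:X_n\to\Omega$ has a section.

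Each $X_n$ is also the image of a definable retraction of the universe. For $\Omega$, use $x\mapsto x\cap1$. For products, work componentwise, using total definable projections. If $r'$ retracts onto $X$, then
$$(x,y)\mapsto\big(r'(x),\{r'(x)\}\cup(y\cap X)\big)$$
retracts pairs onto $\mathrm{Pt}(X)$.

Let $\mathbb T_0$ be IZF with the symbols and axioms of a tower over this $(B,\beta)$, together with a constant $s$ for a section of $\tau_0$. Any finitely many of these axioms can be satisfied by definitions in IZF: use $(\dagger)$ with $\alpha_k=n-k$ for a sufficiently large $n$. Thus $\mathbb T_0$ is conservative over IZF.

### 7.2 Adding generic witnesses

Obtain $\mathbb T_{j+1}$ from $\mathbb T_j$ as follows. For every sentence $\exists x\,\psi(x)$ provable in $\mathbb T_j$, add infinitely many new constants $d$, each with the axiom $\psi(d)$. The union $\mathbb T$ is witnessed.

**Lemma 7.** $\mathbb T$ is conservative over $\mathbb T_0$. Moreover, suppose that $\mathbb T\vdash\exists x\,\psi(x)$, and that $\mathbb T\vdash\theta(d)$ whenever $\mathbb T\vdash\psi(d)$. Then $\mathbb T\vdash\forall x\,(\psi(x)\Rightarrow\theta(x))$.

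*Proof.* Call a set $Z$ of witness constants *closed* if it contains all witness constants occurring in the axioms of its members. Let $\mathbb T|Z$ be $\mathbb T_0$ together with those axioms. We claim that, for closed $Z$, a theorem of $\mathbb T_j$ whose witness constants lie in $Z$ is a theorem of $\mathbb T|Z$.

Use induction on $j$. A proof in $\mathbb T_{j+1}$ uses finitely many axioms of the last stage. Remove those whose new constant is outside $Z$ by $\exists$-elimination. Turn the others into antecedents, and universally generalize the constants of the last stage. The result is a theorem of $\mathbb T_j$ whose witness constants lie in $Z$. Apply the induction hypothesis and instantiate again.

Taking $Z=\varnothing$ gives conservativity. For the second assertion, take a finite closed $Z$ containing the witness constants of $\psi$ and $\theta$. Take a constant $d\notin Z$ introduced for $\psi$. The claim for $Z\cup\{d\}$ gives $\mathbb T|Z,\psi(d)\vdash\theta(d)$. Since $d$ occurs nowhere else, we may generalize it. ∎

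Write $[\theta]$ for the class of a sentence in the Lindenbaum algebra of $\mathbb T$. For provably inhabited $\psi$, Lemma 7 gives
$$[\forall x(\psi\Rightarrow\theta)]=\bigwedge_{\mathbb T\vdash\psi(d)}[\theta(d)],\qquad[\exists x(\psi\wedge\theta)]=\bigvee_{\mathbb T\vdash\psi(d)}[\theta(d)].\tag{G}$$
To see this, apply the lemma to $\zeta\Rightarrow\theta(x)$ and to $\theta(x)\Rightarrow\zeta$, for an arbitrary sentence $\zeta$.

Embed the Lindenbaum algebra in its MacNeille completion $\mathcal H$. This is a complete Heyting algebra, and the embedding preserves the Heyting operations and all existing meets and joins.

### 7.3 The model

Apply Proposition 5 to $\mathbb T$. Let $K$ be a singleton and let $Q=\mathcal H$. Put
$$T(p)=\mathrm{cl}(p)=[0\in\tau(p)],\qquad M(X,\kappa)=X.$$
Pointed sets are provably inhabited. So by $(\ddagger)$ and (G), the value of $U(p)$ is
$$\bigwedge_{S'\in\Gamma S_p}\ \bigvee_{\vec Y\in\Gamma S'}[C(0\in Y_1,\dots,0\in Y_5)]=[0\in\beta(S_p)]=T(p).$$
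Thus (6) holds. Rule (5) holds because its antecedent has the top value. Interpret $=$ and $\in$ by (7) and (8). We have an $\mathcal H$-valued model of $R$.

For a basic formula $\varphi$, let $\varphi^\flat$ be obtained by giving $\Sigma_0$ its intended meaning and reading $P(t)$ as $0\in\tau_0(r(t))$. Extend $\flat$ to formulas of set theory by first applying (7) and (8). By (G), the value of $\varphi(\vec d)$ is $[\varphi^\flat(\vec d)]$. Soundness therefore gives, for sentences,
$$\vdash_R\varphi\quad\Longrightarrow\quad\mathbb T\vdash\varphi^\flat .$$
In particular, $\mathbb T$ proves the translations of the results of Section 4.

**Lemma 8.** For every sentence $A$ of set theory, $\mathbb T\vdash A^\flat\Leftrightarrow A$.

*Proof.* Work in $\mathbb T$. First, $(x\doteq y)^\flat$ implies $x=y$: use the function $z\mapsto s(\{0\mid z=x\})$ on $\{x,y\}$. Hence $(x\prec a)^\flat$ is equivalent to $x\in\operatorname{dom}a$.

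The $\varepsilon^\flat$-predecessors of $a$ therefore form a subset of its transitive closure. Induction and recursion along $\varepsilon^\flat$ are available. By (WF), $\mathrm{WF}^\flat$ holds of every set, so $\lhd^\flat$ coincides with $\varepsilon^\flat$. Define
$$\operatorname{val}(a)=\{\operatorname{val}(x):x\mathrel{\varepsilon^\flat}a\}.$$
Induction using ${\sim}={\sim^\sharp}$ gives the first equivalence below, and the second follows:
$$(a=b)^\flat\Leftrightarrow\operatorname{val}(a)=\operatorname{val}(b),\qquad(a\in b)^\flat\Leftrightarrow\operatorname{val}(a)\in\operatorname{val}(b).$$
Finally, $\operatorname{val}$ is onto the universe, because the recursively defined set $\check a=\{(\check b,s(1)):b\in a\}$ has value $a$. Induction on formulas gives $A^\flat(\vec x)\Leftrightarrow A(\operatorname{val}(\vec x))$. ∎

If $\vdash_R A$, then $\mathbb T\vdash A$, and so $\mathrm{IZF}\vdash A$. Together with Section 4, this proves A(1).

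For A(2), repeat this section with classical logic in $\mathbb T_0$. The Lindenbaum algebra and its completion are then Boolean, so the model is sound for classical proofs.

### 7.4 Choice and the continuum hypothesis

Suppose $\mathrm{ZF}\vdash\sigma^L$. In ZF define $j(x)=x$ if $\sigma$ holds or $x\in L$, and $j(x)=\varnothing$ otherwise. Let $A'$ be obtained from $A$ by replacing $x=y$ with $j(x)=j(y)$, and $x\in y$ with $j(x)\in j(y)$. For sentences $A$,
$$\mathrm{ZF}\vdash A'\Leftrightarrow(\sigma\wedge A)\vee(\neg\sigma\wedge A^L).$$
It follows that $\mathrm{ZF}\vdash A'$ if and only if $\mathrm{ZF}+\sigma\vdash A$.

Replace the right-hand sides of (7) and (8) by the basic formulas obtained by unfolding $(x=y)'$ and $(x\in a)'$. By A(2), the new system classically presents exactly $\mathrm{ZF}+\sigma$. Lemma 2 and Section 6 do not depend on which basic formulas occur in (7) and (8). This completes the proof of Theorem A. ∎

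## 8. The exact strength of normalization

*Proof of Theorem B.* Replace (E6) by its instances at all closed formula codes, and construct $R^\infty$ as in Section 3. Lemmas 2 and 3 are unchanged. Section 4 uses (E6) only at closed codes, and every model of $\Theta$ satisfies those instances. So A(1) holds for $R^\infty$.

Any one proof uses finitely many symbols and rules. It is therefore a proof modulo the finite system $R^n$ built from the first $n$ instances, for some $n$.

For $R^n$, the arguments of Sections 5 and 6 require of $N$ only Zermelo's axioms, with full Separation, and finitely many further theorems of ZFC. Indeed, the only use of Collection that varies with the code is the verification of (E6). By reflection, ZFC proves that some $V_\lambda$, with $\lambda>\omega$ a limit, satisfies these requirements and those of Lemma 6. Hence, for each $n$, ZFC proves that all proofs modulo $R^n$ strongly normalize.

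Strong normalization of a given proof is a Σ₁ sentence, and ZFC is arithmetically conservative over ZF. So Σ₁-soundness of ZF implies strong normalization for $R^\infty$.

Conversely, assume strong normalization. By (NF) and conservativity, IZF is consistent and has the disjunction property. Friedman [9] proved that every recursively enumerable extension of Heyting arithmetic with the disjunction property has the numerical existence property. Applied to the arithmetical consequences of IZF, this shows that IZF is Σ₁-sound. Finally, ZF and IZF prove the same Π₂ sentences [10]. ∎

Normal proofs also give information about IZF itself.

**Corollary 9.** If ZF is Σ₁-sound, the propositional admissible rules of IZF are exactly those of intuitionistic propositional logic.

*Proof.* Let $\Delta=\{A_i\Rightarrow B_i:1\le i\le n\}$ be a set of sentences, and suppose $\mathrm{IZF},\Delta\vdash A_{n+1}\vee A_{n+2}$. Take a normal proof from $\Delta$ modulo $R^\infty$. By (NF), it either ends with an introduction or applies a member of $\Delta$ to a proof of its antecedent. In both cases, conservativity gives $\mathrm{IZF},\Delta\vdash A_j$ for some $j\le n+2$.

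With the case $n=0$, this shows that Visser's rules are admissible in IZF. The propositional logic of IZF is intuitionistic logic [18]. A theory with these two properties has exactly the intuitionistic admissible rules [12, Theorem 13]. ∎

The overview table of [12] marks the admissible rules of IZF as an open problem. (The strict inclusion printed in that entry conflicts with Visser's upper bound, quoted in the same paper.) For related work on independence of premise in IZF, see Uftring [21].

## 9. Countable choice has no normalizing presentation

Let HAC be Heyting arithmetic with a second sort, a relation $n\in X$ respecting equality of numbers, and the following scheme for arithmetical $A_0,A_1$:
$$\forall n\,(A_0(n)\vee A_1(n))\Rightarrow\exists X\,\forall n\,\big[(n\in X\wedge A_0(n))\vee(n\notin X\wedge A_1(n))\big].$$
An *interpretation* replaces atomic formulas by formulas, commutes with the connectives including $\bot$, relativizes the quantifiers, and takes theorems to theorems. Intuitionistic Zermelo set theory with countable choice already interprets HAC. The precise statement of Theorem C is that $\vdash_{R'}$ does not interpret HAC.

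*Proof of Theorem C.* Suppose it does. Write $\vdash$ for $\vdash_{R'}$, suppress the interpretation, and write $\mathrm{Nat}$ for its domain of numbers. By (NF), the system is consistent. Also by (NF):

**(D)** If a consistent negated formula proves $A\vee B$, then it proves $A$ or it proves $B$.

*Step 1: an undetermined number.* We use the flexible formula trick of Kripke [14]. By the recursion theorem [13], there is a machine that searches for a proof of some $\neg\theta(m)$ and outputs the first $m$ found, where $\theta(m)$ says that this machine outputs $m$.

If it halted, both $\theta(m)$ and $\neg\theta(m)$ would be provable. Hence every sentence $\theta(m)$ is consistent. Heyting arithmetic proves that $\theta$ holds of at most one number. Put
$$A_i(n):=\neg\theta(2n+i+1),\qquad Z:=\theta(0),$$
$$H:=\forall n\,(\mathrm{Nat}(n)\Rightarrow A_0(n)\vee A_1(n)).$$
Write the conclusion of the choice axiom as $\exists X\,\mathrm{Ch}(X)$, including the relativization in $\mathrm{Ch}$. There is a proof $\pi_0$ of it from a hypothesis $\eta:H$.

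There is also a proof $q(n,\nu)$ of $A_0(n)$ from $Z$ and $\nu:\mathrm{Nat}(n)$. Thus $h=\lambda n.\lambda\nu.\mathrm{inl}(q(n,\nu))$ proves $H$ from $Z$.

*Step 2: the witness depends on finitely many choices.* We construct proofs $\pi_j$ of $\exists X\,\mathrm{Ch}(X)$ in contexts
$$\Delta_j=\eta:H,\ a_1:A_0(t_1),\dots,a_j:A_0(t_j),\qquad\text{where }\Delta_{j-1}\vdash\mathrm{Nat}(t_j).$$
We also construct substitutions $\sigma_j$ replacing these hypotheses by proofs from $Z$, starting with $\sigma_0(\eta)=h$. In particular, each $\Delta_j$ is consistent.

Normalize $\pi_j$, and stop if the result ends with an introduction. Otherwise it is a chain of eliminations. Its head cannot be one of the negations $a_i$, because $\Delta_j$ is consistent. Its conclusion is existential, so it has the form $E[\eta\,t\,\nu]$. Here $E$ is a chain of eliminations, and $\nu$ proves $\mathrm{Nat}(t)$ in $\Delta_j$. Put
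$$t_{j+1}=t,\qquad\pi_{j+1}=E[\mathrm{inl}(a_{j+1})],$$
and extend $\sigma_j$ by $\sigma_{j+1}(a_{j+1})=q(t,\nu\sigma_j)$.

Then $\pi_j\sigma_j$ reduces to $\pi_{j+1}\sigma_{j+1}$ in at least one step. Since $\pi_0\sigma_0$ strongly normalizes, the construction stops. We obtain $J$ and a term $t$ with $\Delta_J\vdash\mathrm{Ch}(t)$.

*Step 3: constrain a choice that was not inspected.* Since $Z$ is consistent, each $t_j$ is provably equal under $Z$ to at most one numeral. Choose $k$ such that $Z\nvdash t_j=k$ for all $j\le J$. For $i=0,1$, put
$$G_i:=\neg\neg(\theta(0)\vee\theta(2k+i+1)).$$
Both formulas follow from $Z$, so both are consistent. The formula $G_i$ proves $A_{1-i}(k)$, and proves $A_0(n)$ for all numbers $n\ne k$. Hence $G_i\vdash H$.

By induction on $j$, $G_i$ proves all of $\Delta_j$. Indeed, if it proves $\Delta_{j-1}$, it proves $\mathrm{Nat}(t_j)$ and therefore $t_j=k\vee t_j\ne k$. By (D) and the choice of $k$, it proves $t_j\ne k$, and hence $A_0(t_j)$.

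So $G_i\vdash\mathrm{Ch}(t)$. By (D), $G_i$ proves one of
$$k\in t\wedge A_0(k),\qquad k\notin t\wedge A_1(k).$$
It cannot prove $A_i(k)$, since the consistent sentence $\theta(2k+i+1)$ implies both $G_i$ and $\neg A_i(k)$. Therefore $G_0\vdash k\notin t$ and $G_1\vdash k\in t$. Both follow from $Z$, which contradicts its consistency. ∎

The argument uses the fact that first-order terms cannot contain proofs. It therefore does not apply to dependent type theories, where a choice function can be built from the proof of the premise.
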